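\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=85pt]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
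\newcommand{\Eff}{\overline{\operatorname{Eff}}}

\begin{document}

\title{Rational curves and bigness of the tangent bundle of smooth projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020: 14J26, 14J60, 14C21, 14E30\\
Keywords: tangent bundle, bigness, total dual VMRT, Legendrian curve, pseudo-effective cone}

\begin{abstract}
We characterize the smooth projective surfaces $S$ with big tangent bundle in terms of rational curves.
A one-dimensional family $\Cc$ of rational curves on $S$ has a tangent class $T_\Cc$, which is the relative tangent bundle when the family is a fibration.
We show that $T_S$ is big if and only if a positive combination of such classes is big.
This follows from a cone theorem: the pseudo-effective cone of $\PP(T_S)$ lies in the closed cone spanned by the tautological class and the divisors swept out by Legendrian rational curves.
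We also show that the pseudo-effective threshold of a big $T_S$ is rational, and that families of arbitrarily large degree are needed.
The proof constructs Legendrian curves of prescribed numerical type by deforming Frobenius morphisms and lifting them to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, apart from one reduction modulo $p$ in Section~3.
For a smooth projective surface $S$, let $\Pi:\PP(T_S)\to S$ be the bundle of rank one quotients of $T_S$, and let $\zeta$ be its tautological class.
The bundle $T_S$ is called big (resp. pseudo-effective) when $\zeta$ is.

If $S$ is not uniruled, then $T_S$ is never big \cite{Miy87}, and its pseudo-effectivity is understood \cite{HP,JLZ}.
For uniruled surfaces, bigness has been decided in several special classes:
\begin{itemize}
\item[(a)] toric surfaces \cite{Hsi15} and del Pezzo surfaces \cite{Mal21,HLS22},
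\item[(b)] relatively minimal ruled surfaces \cite{Kim23} and their blow-ups at general points \cite{KK},
\item[(c)] rational elliptic surfaces, weak del Pezzo surfaces of degree at least $4$, and many weak del Pezzo surfaces of lower degree \cite{KKL}.
\end{itemize}
Kim, Kim, and Lee \cite{KKL} point out the difficulty of finding a numerical or geometric characterization that applies to arbitrary surfaces.
We give such a characterization of bigness.

By a \emph{family of rational curves} $\Cc$ we mean an irreducible one-dimensional family covering $S$ whose general member is an irreducible rational curve.
Base points and singular members are allowed.
The members lift to $\PP(T_S)$ by their tangent directions, and the lifts sweep out a prime divisor $\breve\Cc$.
We define the \emph{degree} $\deg\Cc\geq 1$ and the \emph{tangent class} $T_\Cc\in\operatorname{Pic}(S)$ by
\[
\breve\Cc\sim(\deg\Cc)\,\zeta-\Pi^*T_\Cc .
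\]
For the fibers of a conic fibration $S\to B$, the degree is $1$, $T_\Cc=T_{S/B}$, and $\breve\Cc$ is the total dual VMRT of \cite{HR04,HLS22}.

\begin{Thm}\label{main}
For a smooth projective surface $S$, the following are equivalent.
\begin{enumerate}
\item $T_S$ is big.
\item There are families of rational curves $\Cc_1,\ldots,\Cc_r$ on $S$ and positive integers $a_1,\ldots,a_r$ such that $\sum a_iT_{\Cc_i}$ is a big divisor on $S$.
\item For every nonzero nef class $P\in N^1(S)_\RR$, there is a family of rational curves $\Cc$ with $T_\Cc\cdot P>0$.
\end{enumerate}
\end{Thm}

The implication (2)$\Rightarrow$(1) is the usual way of proving bigness, and the content of the theorem is the converse.
We deduce it from a description of the pseudo-effective cone $\Eff(\PP(T_S))$.
Let $\Rr$ be the closed convex cone spanned by the divisors $\breve\Cc$ and the divisors $\Pi^*\Gamma$, where $\Gamma$ runs over the irreducible curves on $S$.

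\begin{Thm}\label{cone}
Let $S$ be a smooth projective surface.
\begin{enumerate}
\item We have $\Eff(\PP(T_S))\subseteq\Rr+\RR_{\geq0}\,\zeta$, with equality if $T_S$ is pseudo-effective.
\item If $T_S$ is big, then $\Eff(\PP(T_S))=\Rr$, and every prime divisor on $\PP(T_S)$ which is not big has the form $\breve\Cc$ or $\Pi^*\Gamma$.
\item If $T_S$ is big and $H$ is an ample divisor on $S$, then the largest $t$ for which $\zeta-t\,\Pi^*H$ is pseudo-effective is a rational number.
\end{enumerate}
\end{Thm}

Conic fibrations do not suffice in Theorem~\ref{main}. Neither do pencils with base points, nor families of any fixed bounded degree.

\begin{Thm}\label{sharp}
For every $n\geq2$ there is a smooth rational surface $S_n$ with big tangent bundle on which condition (2) of Theorem~\ref{main} cannot be satisfied by families of degree less than $n$.
\end{Thm}

The surface $S_2$ is the weak del Pezzo surface of degree $3$ of type $E_6$, for which \cite{KKL} needed an orbifold Riemann--Roch argument in addition to the total dual VMRT.

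The closest earlier results concern Fano manifolds of Picard number one.
When the total dual VMRT of such a manifold is a divisor, its class decides whether the tangent bundle is big (\cite[Theorem~3.4]{FL}, see also \cite{HL}).
There the relevant divisor is given in advance by minimal rational curves, whereas here the rational curves have to be found.
Theorem~\ref{cone} can also be read as an extension to the symmetric powers of $T_S$ of the theorem that a foliation of positive degree has rational leaves \cite{Miy87,BM,CP19}; see Corollary~\ref{slope}.

The proof uses the contact distribution $F$ on the threefold $\PP(T_S)$.
A face of the pseudo-effective cone is cut out by a movable curve class $\gamma$.
If $F$ is positive with respect to $\gamma$, then we choose a curve approximating $\gamma$ and compose it with the Frobenius morphism, as in Mori's work \cite{Mor79}.
The composite has zero differential, so it is tangent to $F$.
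We deform it to a separable curve tangent to $F$ and lift this curve to characteristic zero.
Its degenerations produce rational curves tangent to $F$ inside every divisor of the face.
If $F$ is not positive, then it contains a foliation by rational curves, and we work on the space of leaves.

Section~2 fixes the notation and states the results that we quote.
The two cases above are treated in Sections~3 and~4.
We prove Theorems~\ref{main} and~\ref{cone} in Section~5, and Theorem~\ref{sharp} in Section~6.

\section{Preliminaries}

Put $W=\PP(T_S)$.
The composite $\theta:T_W\to\Pi^*T_S\to\Oo_W(\zeta)$ is a contact form.
That is, $F=\ker\theta$ has rank $2$ and $d\theta$ induces an isomorphism $\bigwedge^2F\cong\Oo_W(\zeta)$.
Hence $K_W=-2\zeta$.
Formulas involving $d\theta$ are understood in a local trivialization of $\zeta$ on $W$.

A morphism $f:C\to W$ from a smooth curve is \emph{Legendrian} if the section $f^*\theta$ of $K_C\otimes f^*\zeta$ vanishes.
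An irreducible curve in $W$ is Legendrian if its normalization is.
Such a curve is either a fiber of $\Pi$ or the tangent lift of a curve on $S$.

\begin{Def}
A prime divisor on $W$ is \emph{Legendre-ruled} if it contains uncountably many Legendrian rational curves.
\end{Def}

Legendrian rational curves in a given divisor form countably many algebraic families.
So the Legendre-ruled divisors are exactly the divisors $\breve\Cc$ and $\Pi^*\Gamma$ which span $\Rr$.

\begin{Lem}[{\cite[Lemma~2.3]{HLS22}}]\label{big}
$T_S$ is big if and only if $k\zeta-\Pi^*B$ is pseudo-effective for some $k>0$ and some big divisor $B$ on $S$.
\end{Lem}

Let $X$ be a smooth projective variety.
A class $\gamma\in N_1(X)_\RR$ is \emph{movable} if it is nonnegative on all effective divisors (cf. \cite{BDPP}).
If $\pi:Y\to X$ is a birational morphism from a smooth projective variety, then we call $Y$ a \emph{model} of $X$, and we regard $\gamma$ as a movable class on $Y$ by $B\cdot\gamma=\pi_*B\cdot\gamma$.
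For a vector bundle $V$ on $X$, we write $\mu_\gamma^{\max}(V)$ for the supremum of the slopes $c_1\cdot\gamma/\operatorname{rank}$ of its nonzero subsheaves, and $\mu_\gamma^{\min}(V)=-\mu_\gamma^{\max}(V^*)$ for the infimum of the slopes of its nonzero torsion-free quotients.
Both are finite \cite{GKP16}.

\begin{Thm}[{\cite[Theorem~4.2]{GKP16}, \cite[Theorem~1.1]{CP19}}]\label{CP}
Let $\gamma$ be a movable class on $X$.
\begin{enumerate}
\item $\mu_\gamma^{\max}(V\otimes V')=\mu_\gamma^{\max}(V)+\mu_\gamma^{\max}(V')$ for vector bundles $V$ and $V'$.
\item If $\Gg\subset T_X$ is a saturated subsheaf of rank one with $\Gg\cdot\gamma>0$, then the closure of a general leaf of $\Gg$ is a rational curve.
\end{enumerate}
\end{Thm}

We call a divisor class \emph{mobile} if it lies in the closed convex cone spanned by the linear systems without fixed components.

\begin{Thm}[{\cite[III.1 and V.1.11]{Nak04}}]\label{Nak}
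A pseudo-effective $\RR$-divisor $D$ on $X$ has a divisorial Zariski decomposition $D=P+N$, where $P$ is mobile and $N$ is effective.
If $h^0(X,\lfloor mD\rfloor+A)$ is bounded in $m$ for every ample divisor $A$, then $P\equiv0$.
\end{Thm}

We also use two standard facts on threefolds from \cite[Sections~2.2 and~11.4]{Laz04}.
\emph{Siu's inequality} says that $\vol(A-B)\geq A^3-3A^2B$ for nef classes $A$ and $B$.
\emph{Fujita approximation} says that a big $\QQ$-divisor $B$ becomes, on a suitable model, the sum of an ample $\QQ$-divisor $A$ and an effective $\QQ$-divisor, with $A^3$ arbitrarily close to $\vol(B)$.

Once a movable class $\gamma$ on $W$ is fixed, we call a divisor class $D$ on $W$ or on a model \emph{null} if $D\cdot\gamma=0$.
The aim of Sections~3 and~4 is to prove the following two statements whenever $\zeta\cdot\gamma>0$.
\begin{itemize}
\item[(A)] Every null prime divisor on $W$ is Legendre-ruled.
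\item[(B)] Every null pseudo-effective class $D$ on $W$ belongs to $\Rr$, and it lies in a subspace of $N^1(W)_\RR$ which is defined over $\QQ$ and does not contain $\zeta$.
\end{itemize}

\begin{Rmk}\label{effective}
If $D$ is the class of an effective $\RR$-divisor, then (B) for $D$ follows from (A).
Indeed, all components of this divisor are null, and we can take their span as the subspace.
\end{Rmk}

\section{Legendrian curves}

This section treats the classes $\gamma$ for which $F$ is positive.

\begin{Prop}\label{positive}
Let $\gamma$ be a movable class on $W$ with $\mu_\gamma^{\min}(F)>0$.
Then every prime divisor $E$ on $W$ with $2E\cdot\gamma<\zeta\cdot\gamma$ is Legendre-ruled.
Moreover, (A) and (B) hold.
\end{Prop}

\begin{proof}
The first assertion is obtained by applying Lemmas~\ref{restriction}, \ref{Frobenius}, and~\ref{degeneration} in turn.
It gives (A), because $\zeta\cdot\gamma=c_1(F)\cdot\gamma>0$.
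Since $T_W$ is an extension of $\Oo_W(\zeta)$ by $F$, we also have $\mu^{\min}_\gamma(T_W)>0$.
So (B) follows from Lemma~\ref{sections} and Remark~\ref{effective}.
\end{proof}

We first replace $\gamma$ by a curve.
The variational argument is of the kind used in \cite{BDPP,BFJ,LX}.
For related constructions of free curves of higher genus, see \cite{JLR}.

\begin{Lem}\label{restriction}
Let $\gamma$ and $E$ be as in Proposition~\ref{positive}.
Then there is a morphism $f:C\to W$ from a smooth projective curve of genus $g\geq2$ such that $f^*F$ is ample and $0\leq 2\deg f^*E<\deg f^*\zeta$.
\end{Lem}

\begin{proof}
The function $\gamma\mapsto\mu_\gamma^{\min}(F)$ is homogeneous and superadditive.
After adding a small interior class, we may therefore assume that $\gamma$ lies in the interior of the movable cone.
Fix an ample divisor $H$ on $W$ such that $F(H)$ is globally generated.
We omit pull-backs from the notation, and write $\pi$ for the morphism from any model to $W$.

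Consider the classes $A$ on models of $W$ which are positive real multiples of ample divisors and satisfy $A^3=1$.
As $\vol(\pi_*A)\geq1$ and $\gamma$ is interior, the numbers $\pi_*A\cdot\gamma$ have a positive infimum.
We rescale $\gamma$ so that it equals $1$.
By Fujita approximation and continuity,
\begin{equation}\label{vol}
\vol(B)^{1/3}\leq\pi_*B\cdot\gamma
\end{equation}
for every big class $B$ on every model.
Choose such classes $A_m$ on models $Y_m$ with $\pi_*A_m\cdot\gamma\leq1+m^{-2}$.

Call a nef class $M$ on a model \emph{$b$-bounded} if $bH-M$ is pseudo-effective.
Triple intersections of $b$-bounded classes lie between $0$ and $b^3H^3$.
The classes $\pi_*A_m$ stay in a compact set, and $\pi^*\pi_*A_m-A_m$ is effective by the negativity lemma.
So all $A_m$ are $b$-bounded once $b$ is large.

Let $M$ and $M'$ be $b$-bounded classes on a model of $Y_m$.
For small $t>0$, Siu's inequality gives
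\[
\vol(A_m+tM-tM')\geq1+3tA_m^2\cdot(M-M')-O(t^2),
\]
where the implied constant depends only on $b$ and $H$.
We apply \eqref{vol} with $t=1/m$, and then interchange $M$ and $M'$.
The result is
\begin{equation}\label{approx}
A_m^2\cdot(M-M')=\pi_*(M-M')\cdot\gamma+O(1/m).
\end{equation}
In particular, $A_m^2\cdot L\to L\cdot\gamma$ for each divisor $L$ on $W$.
Thus $0\leq2E\cdot A_m^2<\zeta\cdot A_m^2$ for large $m$.

We claim that $\pi^*F$ has positive minimal slope with respect to $A_m$ for large $m$.
Otherwise, for infinitely many $m$, it has a torsion-free quotient of rank one and nonpositive degree.
On a model of $Y_m$, this becomes a quotient line bundle $Q$ with $Q\cdot A_m^2\leq0$.
The class $M=Q+H$ is nef and $M\cdot A_m^2$ is bounded.
By Siu's inequality, $sA_m-M$ is big when $s>3M\cdot A_m^2$.
Hence $M$ is $b$-bounded for some $b$ independent of $m$, and \eqref{approx} with $M'=H$ gives $\pi_*Q\cdot\gamma\leq O(1/m)$.
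But $\pi_*Q$ is the first Chern class of a rank one torsion-free quotient of $F$, so $\pi_*Q\cdot\gamma\geq\mu_\gamma^{\min}(F)>0$.
This contradiction proves the claim.

Fix a large $m$, and let $C\subset Y_m$ be a general complete intersection of two sufficiently high multiples of $A_m$.
By the Mehta--Ramanathan theorem \cite{MR82}, all quotient bundles of $F|_C$ have positive degree.
So $F|_C$ is ample \cite[Theorem~6.4.15]{Laz04}.
\end{proof}

The next lemma is the main step.
Its second half uses the known principle that deformations of a Legendrian submanifold are governed by sections of the contact line bundle (cf. \cite{Mer97,KPSW}).
We give the computation, because we need it for ramified maps in positive characteristic.

\begin{Lem}\label{Frobenius}
Let $f:C\to W$ be as in Lemma~\ref{restriction}.
Then there are an integer $e\geq0$ and a family of nonconstant Legendrian morphisms $f_t:C_t\to W$ from smooth projective curves of genus $g$ such that $\deg f_t^*E=e$ and a member of the family passes through $e+g+1$ general points of $W$.
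\end{Lem}

\begin{proof}
Put $d=\deg f^*\zeta$.
Choose a rational $\varepsilon>0$ such that $f^*F$ remains ample after a $\QQ$-twist of degree $-\varepsilon$.
Spread out all the data over a finitely generated subring $\Lambda\subset\CC$, so that smoothness, the contact condition, and this ampleness hold on all fibers.
Let $k$ be the algebraic closure of a residue field of large characteristic $p$.
Below, a \emph{constant} is a number independent of this residue field.

Let $\phi:C'\to C_k$ be the $k$-linear Frobenius morphism, and put $f_0=f\circ\phi$.
Then $df_0=0$, so $f_0$ is Legendrian.
Every quotient line bundle of $f_0^*F$ has degree greater than $p\varepsilon$.
By Serre duality, for any constant $r$ and for $p\gg0$,
\begin{equation}\label{vanishing}
H^1(C',f_0^*F\otimes L)=0\quad\text{for all line bundles $L$ with $\deg L\geq-r$}.
\end{equation}
In particular, $H^1(C',f_0^*T_W)=0$.

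\smallskip
\emph{Step 1. We deform $f_0$ to a separable Legendrian morphism with bounded ramification.}
The scheme $\Hom(C',W_k)$ is smooth of dimension $2pd+3-3g$ at $f_0$.
Near $f_0$, the Legendrian morphisms form the zero scheme $\Ll'$ of a section of a vector bundle of rank $h^0(K_{C'}\otimes f_0^*\zeta)=pd+g-1$.
So the tangent cone $\mathcal T\subset H^0(f_0^*T_W)$ of $\Ll'$ at $f_0$ has dimension at least $pd-4g+4$.

Let $0\neq\xi\in\mathcal T$.
Take a curve through $[\xi]$ in the blow-up of $\Ll'$ at $f_0$ which is not contained in the exceptional divisor, and normalize it.
After rescaling $\xi$, this gives a one-parameter family in $\Ll'$ which reads $f_t=f_0+t^j\xi+O(t^{j+1})$ in local coordinates on $W_k$, for some $j\geq1$.
Differentiating along $C'$, we get
\begin{equation}\label{leading}
df_t=t^j\,(\nabla\xi+O(t)),
\end{equation}
where $\nabla$ is the canonical connection on the Frobenius pull-back $\phi^*f^*T_W$.
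Since $\theta(df_t)=0$, the section $\nabla\xi$ belongs to
\[
U=H^0(C',K_{C'}\otimes f_0^*F),\qquad\dim U=pd+2g-2.
\]
The kernel of the $k$-linear map $\nabla$ on $H^0(f_0^*T_W)$ is $H^0(C_k,f^*T_W)$, whose dimension is bounded by a constant.
Hence the closure of $\nabla\mathcal T$ has codimension at most $c$ in $U$, for a constant $c$.

By \eqref{vanishing}, an effective divisor of degree $c+1$ on $C'$ imposes $2(c+1)$ independent conditions on $U$.
The sections vanishing on some such divisor therefore form a subset of codimension at least $c+1$.
We choose $\xi$ with $\nabla\xi$ outside this subset.
By \eqref{leading} and semicontinuity, a general member $u=f_t$ of the corresponding family has the following properties: $du\neq0$, the zero divisor $\Delta$ of $du$ has degree at most $c$, and $H^1(u^*T_W)=0$.

\smallskip
\emph{Step 2. The Legendrian deformations of $u$ are unobstructed if the source may vary.}
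Let $\Xx\to B$ be the universal curve over an \'etale chart of $\mathcal M_{g,\Lambda}$ at $C'$.
The scheme $\Hom_B(\Xx,W_B)$ is smooth over $\Lambda$ at $u$, and its relative tangent space is $H^0(\Nn)$, where $\Nn=u^*T_W/T_{C'}$.
Its Legendrian locus $\Ll$ is the zero scheme of a section of a vector bundle with fiber $H^0(K_{C'}\otimes u^*\zeta)$ at $u$.
By Cartan's formula, the differential of this section is induced by
\[
\delta:\Nn\to K_{C'}\otimes u^*\zeta,\qquad\delta(\xi)=d(\theta(\xi))+d\theta(\xi,du).
\]
We show that $\delta$ is surjective on global sections.
Consider the exact sequence
\[
0\to\Nn_F\to\Nn\xrightarrow{\ \theta\ }u^*\zeta\to0,\qquad\Nn_F=u^*F/T_{C'}.
\]
On $\Nn_F$ the map $\delta$ is $\Oo_{C'}$-linear.
As $d\theta$ is nondegenerate on $F$, this map has a kernel of finite length, and its image is $K_{C'}\otimes u^*\zeta(-\Delta)$.
Consequently,
\begin{equation}\label{NF}
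H^1(\Nn_F)=0,\qquad\delta\big(H^0(\Nn_F)\big)=H^0\big(K_{C'}\otimes u^*\zeta(-\Delta)\big).
\end{equation}
So each $h\in H^0(u^*\zeta)$ equals $\theta(\xi)$ for some $\xi\in H^0(\Nn)$, and then $\delta(\xi)\equiv dh$ modulo $\Delta$.
For $p\gg0$, we can prescribe $h$ arbitrarily on $2\Delta$.
The multiplicities of $\Delta$ are less than $p$, so we can prescribe $dh$ arbitrarily on $\Delta$.
Together with \eqref{NF}, this proves the surjectivity.

Thus $\Ll$ is smooth over $\Lambda$ at $u$, with relative tangent space $T=\{\xi\in H^0(\Nn):\delta(\xi)=0\}$.
The same argument shows that $\theta(T)$ contains $H^0(u^*\zeta(-2\Delta))$, because $dh\equiv0$ modulo $\Delta$ for such sections $h$.

\smallskip
\emph{Step 3. We lift to characteristic zero.}
Put $e=p\deg f^*E$ and $N=e+g+1$.
Since $2\deg f^*E<d$, we have $pd-2c-2N>2g-2$ for $p\gg0$.
Hence the sections of $u^*\zeta(-2\Delta)$ have arbitrary $1$-jets at $N$ distinct points $y_1,\ldots,y_N\in C'\setminus\Delta$.

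The map $\xi\mapsto(\theta(\xi),d\theta(\xi,du))$ identifies the fiber of $\Nn$ at $y_i$ with $k^2$.
For $\xi\in T$ and $h=\theta(\xi)$, its value is $(h(y_i),-dh(y_i))$.
So $T$ surjects onto the direct sum of these fibers.
Moving the points $y_i$ supplies the directions tangent to the curve.
Therefore the evaluation morphism
\[
\Ll\times_B\Xx\times_B\cdots\times_B\Xx\to W^N
\]
of $\Lambda$-schemes is smooth at $(u,y_1,\ldots,y_N)$.
A smooth morphism is open, so any neighborhood of this point dominates $W^N$.
We take a neighborhood on which the degrees of $E$ and $\zeta$ are constant, and change the base to $\CC$.
\end{proof}

\begin{Lem}\label{degeneration}
If a family as in Lemma~\ref{Frobenius} exists, then $E$ is Legendre-ruled.
\end{Lem}

\begin{proof}
A contact distribution has no integral surface.
So $F\cap T_E$ is a regular foliation by curves on a dense smooth open subset $E^\circ\subset E$.
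Through a point of $E^\circ$ there is at most one irreducible Legendrian curve contained in $E$.
Suppose that $E$ is not Legendre-ruled, and put $N=e+g+1$.
Then we can choose distinct points $x_1,\ldots,x_N\in E^\circ$ such that an irreducible Legendrian curve in $E$ contains at most one of them, and contains none if it is rational.

The image of the evaluation morphism contains a dense open subset of $(W\setminus E)^N$.
Take a curve through $(x_1,\ldots,x_N)$ which meets this subset.
After a finite base change, we obtain a smooth pointed curve $(T,0)$ and a family of Legendrian morphisms $f_t:C_t\to W$ over $T\setminus\{0\}$, with sections $s_1,\ldots,s_N$, such that
\[
f_t(C_t)\not\subset E,\qquad\lim_{t\to0}f_t(s_i(t))=x_i.
\]
We normalize the closure of its image in $W\times T$ in the function field of the total space.
This extends the family to a normal surface $X$, finite over $W\times T$.
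The sections extend as well.
Let $\Phi:X\to W$ be the projection and $X_0$ the central fiber.

The effective Cartier divisor $\Phi^*E$ contains the $N$ distinct points $s_i(0)$.
Its components dominating $T$ have total degree at most $e$ over $T$, so they contain at most $e$ points of $X_0$.
Hence, for at least $g+1$ indices $i$, the point $s_i(0)$ lies on a component $\Gamma_i$ of $X_0$ with $\Phi(\Gamma_i)\subset E$.
By finiteness, $\Phi(\Gamma_i)$ is a curve through $x_i$.

This curve is Legendrian.
Indeed, $\Phi^*\theta\wedge dt=0$, and near a general point of $\Gamma_i$ we have $t=w^m$ for an analytic local equation $w$ of $\Gamma_i$.
Thus $\Phi^*\theta\wedge dw=0$, and $\Phi^*\theta$ restricts to zero on $\Gamma_i$.

By the choice of the $x_i$, these curves $\Gamma_i$ are distinct and irrational.
This is impossible, because the geometric genera of the components of $X_0$ add up to at most $g$.
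\end{proof}

\begin{Lem}\label{sections}
Let $\gamma$ be a movable class with $\mu_\gamma^{\min}(T_W)>0$.
Then every null pseudo-effective $\RR$-divisor $D$ is numerically equivalent to an effective $\RR$-divisor.
\end{Lem}

\begin{proof}
Put $\mu=\mu_\gamma^{\min}(T_W)$.
Fix an ample divisor $A$, and put $b=A\cdot\gamma>0$ and $L=\lfloor mD\rfloor+A$.
Then $L\cdot\gamma\leq b$.
Let $K_0=H^0(L)\otimes\Oo_W$, and for $i\geq1$ let $K_i\subset K_0$ be the kernel of the evaluation map to the bundle of $(i-1)$-jets of $L$.
We have $K_i=0$ for large $i$, and $K_i/K_{i+1}$ embeds in $\Sym^i\Omega_W\otimes L$.
If $r_i$ denotes its rank, then Theorem~\ref{CP}(1) gives
\[
0=c_1(K_0)\cdot\gamma\leq\sum_ir_i\,(b-i\mu).
\]
So the indices $i\leq2b/\mu$ contribute at least half of $\sum r_i=h^0(L)$.
As $r_i\leq\binom{i+2}{2}$, the number $h^0(L)$ is bounded independently of $m$.
We conclude by Theorem~\ref{Nak}.
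\end{proof}

\section{Legendrian foliations}

We now treat the classes $\gamma$ for which $F$ is not positive.

Let $q:Y\to Z$ be a surjective morphism of smooth projective varieties with general fiber $R\cong\PP^1$.
Let $T_q\subset T_Y$ be its saturated relative tangent sheaf, which is a line bundle.
A prime divisor is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.
A local generator $\partial$ of $T_q$ is tangent to every vertical prime divisor $V$, because it kills a nonzero function pulled back from $Z$ which vanishes on $V$.

\begin{Lem}\label{degree}
Let $\gamma$ be a movable class on $Y$.
If $M$ is a reduced divisor with $M\cdot R\geq2$, or if $M$ is a mobile class, then
\[
2M\cdot\gamma\geq(M\cdot R)(T_q\cdot\gamma).
\]
\end{Lem}

\begin{proof}
Let $M$ be reduced with $d=M\cdot R\geq2$.
It cuts out distinct points $a_1,\ldots,a_d$ on the geometric generic fiber.
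For $i\neq j$, choose a function $z_{ij}$ on this fiber with divisor $a_i-a_j$.
The product of relative differentials $\prod_{i\neq j}dz_{ij}/z_{ij}$ is Galois invariant, so it is a rational section of $T_q^{-d(d-1)}$.
On the generic fiber, its divisor is $-2(d-1)M$.

It has no pole along a vertical prime divisor $V$.
Indeed, take a finite normal cover of $Y$ on which the $z_{ij}$ are defined.
Over the general point of $V$, the vector field $\partial$ lifts to a vector field tangent to the preimage of $V$, and so each $\partial z_{ij}/z_{ij}$ is regular there.
Thus $2(d-1)M-d(d-1)T_q$ is linearly equivalent to an effective divisor, and the inequality follows.

If $|L|$ has no fixed components, then a general member $M$ of $|2L|$ is reduced, and $M\cdot R$ is $0$ or at least $2$.
The inequality holds in both cases, and it extends to mobile classes by linearity and continuity.
\end{proof}

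\begin{Lem}\label{descent}
Assume that $Z$ is a surface.
Let $P$ be a pseudo-effective class on $Y$ with $P\cdot R=0$.
Then $P\equiv q^*P'+V+V'$, where $P'$ is nef, $V$ is an effective vertical $\RR$-divisor, and $V'$ is an $\RR$-divisor whose components map to points of $Z$.
\end{Lem}

\begin{proof}
The generic fiber of $q$ is a conic, so $P$ is the class of a vertical $\RR$-divisor.
Subtracting pull-backs, we write $P\equiv q^*P_0+V_0+V'$.
Here $V'$ is as in the statement, $V_0$ is effective and vertical with all components dominating curves, and over every curve in $Z$ some prime divisor dominating this curve does not occur in $V_0$.

Let $\Gamma$ be a very general member of any very ample linear system on $Z$.
The smooth surface $q^{-1}(\Gamma)$ is disjoint from $V'$, and the restriction of $P$ to it is pseudo-effective.
The restriction of $V_0$ is supported on proper parts of fibers, so its support is negative definite.
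By adding to an ample class a suitable effective divisor with this support, we get a nef class $A$ on $q^{-1}(\Gamma)$ with $A\cdot V_0=0$ and $A\cdot R>0$.
Then
\[
0\leq P\cdot A=(P_0\cdot\Gamma)(A\cdot R).
\]
Hence $P_0$ is pseudo-effective.
We take for $P'$ the positive part of its Zariski decomposition, and add the pull-back of the negative part to $V_0$.
\end{proof}

\begin{Prop}\label{nonpositive}
Let $\gamma$ be a movable class on $W$ with $\zeta\cdot\gamma>0$ and $\mu_\gamma^{\min}(F)\leq0$.
Then (A) and (B) hold.
\end{Prop}

\begin{proof}
As $c_1(F)=\zeta$, there is a saturated subsheaf $\Gg\subset F$ of rank one with $\Gg\cdot\gamma>0$.
By Theorem~\ref{CP}(2), there are a model $\pi:Y\to W$ and a morphism $q:Y\to Z$ to a smooth projective surface, with general fiber $R\cong\PP^1$, such that $T_q$ agrees with $\Gg$ where $\pi$ is an isomorphism.
By flattening \cite[Lemma~7.3]{Vie83}, we may assume that every divisor mapped to a point by $q$ is $\pi$-exceptional.

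Let $V$ be a vertical prime divisor which is not $\pi$-exceptional.
It dominates a curve in $Z$.
The components of the general fibers of $V\to q(V)$ are components of degenerations of $R$, so they are rational.
They are tangent to $T_q$, since $\partial$ is tangent to $V$ and kills the functions on $Z$.
As $\Gg\subset F$, we obtain:
\begin{equation}\label{vertical}
\text{$\pi(V)$ is Legendre-ruled.}
\end{equation}

We have $T_q\cdot\gamma=\Gg\cdot\gamma>0$.
By Lemma~\ref{degree}, there is at most one horizontal null prime divisor $E$ on $Y$, and it satisfies $E\cdot R=1$.
Note that all $\pi$-exceptional divisors are null.

Let $D$ be a null pseudo-effective class on $W$, and write $\pi^*D\equiv P+N$ as in Theorem~\ref{Nak}.
Then $P$ and all components of $N$ are null, and $P\cdot R=0$ by Lemma~\ref{degree}.
Lemma~\ref{descent} now gives
\begin{equation}\label{decomposition}
D\equiv\pi_*(q^*P'+N'),
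\end{equation}
where $P'$ is nef and $N'$ is effective.
The class $q^*P'$ and the components of $N'$ are null.
Since $P'$ is a limit of effective classes, $\pi_*q^*P'\in\Rr$ by \eqref{vertical}.

\smallskip
\emph{Case 1. There is no horizontal null prime divisor.}
Then (A) and $D\in\Rr$ follow from \eqref{vertical} and \eqref{decomposition}.
The curve $R$ meets no $\pi$-exceptional divisor, so $2\zeta\cdot\pi_*R=-K_Y\cdot R=2$.
On the other hand, $D\cdot\pi_*R=(P+N)\cdot R=0$.
The hyperplane orthogonal to $\pi_*R$ is the subspace required in (B).

\smallskip
\emph{Case 2. There is a horizontal null prime divisor $E$.}
Then $E\to Z$ is birational.
Since $\Gg\subset F$, the contact planes along a general fiber $R=q^{-1}(z)$ project to lines in $T_zZ$.
This defines a morphism $\rho:R\to\PP(T_zZ)$.
In local coordinates on $Z$, the form $\theta$ is proportional to $dz_2-\rho\,dz_1$.
The contact condition therefore says that $\rho$ is unramified wherever $\pi$ is a local isomorphism, and in particular on $R\setminus E$.
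By the Hurwitz formula, $\rho$ is an isomorphism.

The lines $\rho(E\cap R)$ define a saturated subsheaf $\Ff\subset T_Z$ of rank one.
Let $\Hh\subset T_W$ be the saturated foliation of rank two obtained by pulling back $\Ff$.
It contains $\Gg$, and $\theta$ induces a nonzero map $\Hh/\Gg\to\Oo_W(\zeta)$.
This map vanishes exactly on those prime divisors along which $\Hh=F$.
As $\rho$ is injective, the only horizontal candidate is $E$.

We claim that no vertical divisor $V$ occurs.
Near a general point of $V$, choose a basis $\partial,\eta$ of $\Hh$ with $\partial\in\Gg$.
Then
\[
d\theta(\partial,\eta)=\partial(\theta(\eta))-\theta([\partial,\eta]).
\]
If $\Hh=F$ along $V$, then both terms on the right vanish on $V$, because $\partial$ is tangent to $V$ and $[\partial,\eta]\in\Hh$.
This contradicts the nondegeneracy of $d\theta$ on $F$.

Since $E$ is null, it follows that $c_1(\Hh/\Gg)\cdot\gamma=\zeta\cdot\gamma$.
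The differential of $q$ gives a nonzero map $\Hh/\Gg\to q^*\Ff$ outside a subset of codimension two in $W$, because the divisors over the singular points of $\Ff$ are $\pi$-exceptional.
Define a nef class $\alpha$ on $Z$ by $B\cdot\alpha=q^*B\cdot\gamma$.
Then
\[
\Ff\cdot\alpha\geq\zeta\cdot\gamma>0,
\]
and the general leaves of $\Ff$ are rational by Theorem~\ref{CP}(2).
If $E$ is not $\pi$-exceptional, then the birational map $\pi(E)\dashrightarrow Z$ identifies $F\cap T_{\pi(E)}$ with $\Ff$.
So $\pi(E)$ is Legendre-ruled.
Together with \eqref{vertical}, this proves (A).

Finally, let $\nu:Z'\to Z$ be a model on which $\Ff$ becomes a fibration with general fiber $R'\cong\PP^1$.
Since $P'\cdot\alpha=0$, Lemma~\ref{degree} on $Z'$ gives $\nu^*P'\cdot R'=0$.
By the Hodge index theorem, $\nu^*P'$ is a nonnegative multiple of $R'$.
So $D$ is the class of an effective $\RR$-divisor by \eqref{decomposition}, and (B) follows from Remark~\ref{effective}.
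\end{proof}

\section{The pseudo-effective cone of $\PP(T_S)$}

By Propositions~\ref{positive} and~\ref{nonpositive}, statements (A) and (B) hold for every movable class $\gamma$ on $W$ with $\zeta\cdot\gamma>0$.

\begin{proof}[{\bf Proof of Theorem~\ref{cone}}]
(1) Let $\ell$ be a fiber of $\Pi$ and $D$ a big class on $W$.
Let $t$ be the largest number for which $D-t\zeta$ is pseudo-effective, so that $0<t\leq D\cdot\ell$.
Since $D-t\zeta$ lies on the boundary of $\Eff(W)$, it is null for some nonzero movable class $\gamma$.
Then $t\,\zeta\cdot\gamma=D\cdot\gamma>0$, and (B) gives $D-t\zeta\in\Rr$.
The bound $t\leq D\cdot\ell$ allows us to pass to limits of big classes, which proves the inclusion.
The reverse inclusion is clear if $\zeta$ is pseudo-effective.

(2) If $\zeta$ is big, then $\zeta\cdot\gamma>0$ for every nonzero movable class $\gamma$.
By (A), every prime divisor on the boundary of $\Eff(W)$ is Legendre-ruled.
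By (B), the whole boundary lies in $\Rr$.
The cone $\Eff(W)$ is spanned by its boundary, because it has dimension at least two and contains no line.

(3) For the largest $t$, the class $\zeta-t\,\Pi^*H$ lies on the boundary.
If $t$ were irrational, then every subspace defined over $\QQ$ which contains this class would contain $\zeta$.
This contradicts (B).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Assume (1).
Choose an ample $\QQ$-divisor $H$ on $S$ so small that $\zeta-\Pi^*H$ is big.
By Theorem~\ref{cone}(2), this class is a limit of classes $\sum a_i\breve\Cc_i+\Pi^*\Gamma$, where $a_i\in\QQ_{>0}$ and $\Gamma$ is an effective $\QQ$-divisor.
Comparing the components in $N^1(W)_\RR=\RR\zeta\oplus\Pi^*N^1(S)_\RR$, we see that $\sum a_iT_{\Cc_i}-\Gamma$ tends to $H$.
So it is ample for a sufficiently good approximation, and we obtain (2) by clearing denominators.

Conversely, (2) implies (1) by Lemma~\ref{big}, applied to the effective divisor $\sum a_i\breve\Cc_i$.

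A big class is positive on every nonzero nef class, so (2) implies (3).
If (2) fails, then the convex cone spanned by the classes $T_\Cc$ is disjoint from the open cone of big classes.
A hyperplane separating these cones is given by a nonzero nef class $P$ with $T_\Cc\cdot P\leq0$ for all $\Cc$.
So (3) fails.
\end{proof}

The cone theorem also shows that, on any surface, rational curves control the positive slopes of line bundles in the symmetric powers of $T_S$.

\begin{Cor}\label{slope}
Let $P$ be a nef class on $S$ and $\lambda\geq0$.
If $T_\Cc\cdot P\leq\lambda\deg\Cc$ for all families of rational curves $\Cc$, then $L\cdot P\leq\lambda k$ for every $k$ and every invertible subsheaf $L\subset\Sym^kT_S$.
\end{Cor}

\begin{proof}
The linear form $a\zeta+\Pi^*B\mapsto a\lambda+B\cdot P$ is nonnegative on $\Rr$ and on $\zeta$.
By Theorem~\ref{cone}(1), it is nonnegative on the effective class $k\zeta-\Pi^*L$.
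\end{proof}

\section{Families of rational curves of large degree}

Fix $n\geq2$, and let $\Gamma\subset\PP^2$ be the closure of the affine curve $y^n=x^{n+1}$.
It has a single point $o$ at infinity.
In the coordinates $a=x/y$ and $b=1/y$ at $o$, its equation is $b=a^{n+1}$.
Let $S_n$ be obtained by $2n+2$ successive blow-ups, starting at $o$ and continuing at the point of the strict transform of $\Gamma$ over $o$.
The complement of $\mathbb A^2$ in $S_n$ consists of the strict transforms $E_0$ of the line at infinity and $E_1,\ldots,E_{2n+2}$ of the exceptional curves.

The curves $E_0,\ldots,E_{n+1}$ are toric divisors on the surface obtained from the first $n+1$ blow-ups, and $y$ has a pole along each of them.
For $1\leq j\leq n+1$, we have local analytic coordinates $(s,u)$ at a general point of $E_{n+1+j}=\{s=0\}$ given by
\begin{equation}\label{coordinates}
x=s^{-n},\qquad y=s^{-n-1}(1+us^j).
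\end{equation}
Indeed, the usual coordinates of the blow-up are $a=s/(1+us^j)$ and $(b-a^{n+1})/a^{n+1+j}=nu+O(s)$.

For a family of rational curves $\Cc$ of degree $k$, the divisor $\breve\Cc$ is defined over $\mathbb A^2$ by a polynomial symmetric tensor $\sigma\in H^0(\mathbb A^2,\Sym^kT_{\mathbb A^2})$.
Regarding $\sigma$ as a rational section of $\Sym^kT_{S_n}$, we have
\begin{equation}\label{order}
T_\Cc\sim\sum_i\ord_{E_i}(\sigma)\,E_i .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}}]
We use two families of rational curves on $S_n$.
\begin{itemize}
\item $\Dd$ consists of the lines $x=t$. Its tensor is $\partial_y$.
\item $\Cc$ consists of the curves $(y-t)^n=x^{n+1}$. Its tensor is $\omega=\partial_x^n-\kappa^nx\,\partial_y^n$, where $\kappa=-(n+1)/n$.
\end{itemize}
The vector field $\partial_y=y^{-1}(y\partial_y)$ vanishes along $E_0,\ldots,E_{n+1}$.
In the coordinates \eqref{coordinates}, it equals $s^{n+1-j}\partial_u$.
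So it vanishes along every $E_i$ except $E=E_{2n+2}$.
Along $E$ we have
\[
\partial_y=\partial_u,\qquad
\partial_x=\kappa s^{-1}\Big(\partial_u+\frac{s^{n+2}}{n+1}\,\partial_s\Big),\qquad
\omega=\kappa^ns^{-n}\Big[\Big(\partial_u+\frac{s^{n+2}}{n+1}\,\partial_s\Big)^n-\partial_u^n\Big].
\]
Thus $\ord_E(\partial_y)=0$ and $\ord_E(\omega)=2$.
By \eqref{order}, $T_\Cc+mT_\Dd$ has a positive coefficient along every $E_i$ for $m\gg0$.
These curves support the pull-back of a line, so this divisor is big.
Hence $T_{S_n}$ is big.

Let $P$ be the strict transform of $\Gamma$.
It is nef, since it is irreducible and $P^2=n^2-1$.
It satisfies $P\cdot E=1$ and meets no other $E_i$.
By \eqref{order}, it now suffices to show that $\ord_E(\sigma)\leq0$ for every nonzero polynomial tensor $\sigma$ of degree $k<n$.
For then every family of degree less than $n$ has a tangent class which is nonpositive on $P$.

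Suppose that $\ord_E(\sigma)>0$.
The Lie derivative along $\partial_y=\partial_u$ preserves this condition.
Replacing $\sigma$ by its last nonzero derivative, we may assume that $\sigma=\sum_{i=0}^ka_i(x)\,\partial_x^i\partial_y^{k-i}$.
The coefficient of $\partial_u^k$ in $\sigma$ is then
\[
\sum_{i=0}^k\kappa^ia_i(s^{-n})\,s^{-i}.
\]
As $k<n$, the exponents in different summands are distinct modulo $n$.
So this is a nonzero polynomial in $s^{-1}$, which contradicts $\ord_E(\sigma)>0$.
\end{proof}

\begin{Rmk}
For $n=2$, we have blown up six infinitely near points of which the first three are collinear.
So $S_2$ is the weak del Pezzo surface of degree $3$ of type $E_6$, and the tensor $\partial_y^m(4\partial_x^2-9x\,\partial_y^2)$ gives an explicit proof of the bigness established in \cite[Section~6]{KKL}.
\end{Rmk}

Lemma~\ref{degeneration} depends on the fact that the Legendrian curves in a surface of a contact threefold are the leaves of a foliation.
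This has no direct analogue in higher dimension, and it leaves the following question.
If $X$ is a smooth projective variety of any dimension with big $T_X$, is $\Eff(\PP(T_X))$ the closed cone spanned by the prime divisors whose characteristic foliation has rational leaves?

\end{document}
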